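\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Sp{\operatorname{Sp}}
\def\U{\operatorname{U}}
\def\Ind{\operatorname{Ind}}
\def\ind{\operatorname{ind}}
\def\Gal{\operatorname{Gal}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\vol{\operatorname{vol}}
\def\diag{\operatorname{diag}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Supercuspidal support for unramified $p$-adic $\U(2,1)$ without types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Kurinczuk's theorem that an irreducible $\ell$-modular representation of an unramified $p$-adic unitary group in three variables, $\ell\neq p$, has only one supercuspidal support up to conjugacy. We separate the principal series by functions of the characteristic polynomial. No cuspidal representation has to be constructed, and $p=2$ is allowed.
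\end{abstract}

\section{Introduction}

Let $G$ be a reductive $p$-adic group and $R$ an algebraically closed field of characteristic $\ell\neq p$. An irreducible smooth $R$-representation of $G$ is \emph{cuspidal} if its proper Jacquet modules vanish, and \emph{supercuspidal} if it is not a subquotient of $i_P^G(\rho)$ for any proper parabolic subgroup $P$ and any irreducible representation $\rho$ of a Levi factor $M$ of $P$. Every irreducible $\pi$ is a subquotient of some $i_P^G(\rho)$ with $\rho$ supercuspidal, where now $P=G$ is allowed, and the pairs $(M,\rho)$ which arise form the \emph{supercuspidal support} of $\pi$. When $\ell>0$ a cuspidal representation need not be supercuspidal, so Jacquet modules cannot decide whether these pairs are all conjugate.

They are conjugate for $\GL_n$ and its inner forms, due to Vign\'eras \cite{Vig98} and M\'inguez--S\'echerre \cite{MS}, and for $\SL_n$, due to Cui \cite{Cui}. They need not be for $\Sp_8$, by examples of Dudas \cite{Dudas} and Dat \cite{Dat}. This paper is about the following result, which for $p$ odd is the main theorem of Kurinczuk \cite{Kur}.

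\begin{theorem}[Theorem \ref{main}]
Let $G=\U(2,1)$ be attached to an unramified quadratic extension $F/F_0$ of non-archimedean local fields of residual characteristic $p\neq\ell$. The supercuspidal support of an irreducible $R$-representation of $G$ is a single conjugacy class.
\end{theorem}

Kurinczuk first constructs all cuspidal representations from Stevens' semisimple characters. He then locates them in the principal series, using covers, their Hecke algebras, the reducibility points of Keys, and the decomposition numbers of finite unitary groups. One step of that argument, the compatibility of semisimple characters with parabolic induction, has since been established for all classical groups with $p$ odd by Helm--Kurinczuk--Skodlerack--Stevens \cite{HKSS}. The theorem can also be approached through the semisimple parameters of Fargues--Scholze, which are compatible with parabolic induction \cite[Theorem I.9.6]{FS}, but then it rests on the whole of their geometric construction.

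We use none of these results, and no lifting to characteristic zero. We need only the elementary theory of Jacquet modules, the action of $G$ on its tree, and textbook facts about modules over finite groups. The classification of cuspidal representations and the composition series found in \cite{Kur} are bypassed, and we do not recover them.

Our strategy is to let functions of the characteristic polynomial act on a cuspidal subquotient of a principal series. The integrals which appear are evaluated by one principle: modulo $\ell$, an integral with a symmetry of order $\ell$ equals the integral over the fixed points. Let $q$ be the cardinality of the residue field of $F_0$, and $V(\chi)$ the principal series obtained by unnormalised induction from a character $\chi$ of the diagonal torus.

Firstly, let $\ell\mid q+1$. If $V(\chi)$ is reducible then $\chi$ extends to a character $\widetilde\chi$ of $\U(1,1)\times\U(1)$. We extend any symmetric function on the compact torus $A=\U(1)^3$ to a class function $\phi$ on $G$ which acts on $V(\chi)$ by the scalar $\int_A\phi\widetilde\chi$. These scalars determine $\chi$.

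\begin{theorem}[Theorem \ref{caseone}]
Let $\ell\mid q+1$. If $V(\chi)$ and $V(\chi')$ have an irreducible cuspidal subquotient in common, then $\chi=\chi'$.
\end{theorem}

Secondly, let $\ell\nmid q+1$. A cuspidal subquotient of $V(\chi)$ is not projective. From this we find a class function on the hyperspecial subgroup which does not annihilate it, and which is supported on elements whose characteristic polynomial is irreducible over the residue field. Such functions annihilate most principal series.

\begin{theorem}[Theorem \ref{casetwo}]
Let $\ell\nmid q+1$. If $V(\chi)$ has an irreducible cuspidal subquotient $\pi$, then $\chi$ is $\mu\circ\det$ or $(\mu\circ\det)\delta_B$, where $\delta_B$ is the modulus character and $\mu$ depends only on $\pi$.
\end{theorem}

The fixed point principle is the Brauer homomorphism of finite group theory. It was brought to $p$-adic groups by Treumann--Venkatesh \cite{TV} and applied to the Bernstein centre by Feng \cite{Feng}. The condition which we impose on $\phi$ in the first case, that its integrals over unipotent cosets outside the Borel subgroup vanish, is modelled on the vanishing property of the $\gamma$-sheaves of Braverman--Kazhdan \cite{BK}. The idea of obtaining central elements by making the contributions of different conjugacy classes cancel appears, for $\SL_2$ and complex coefficients, in Moy--Tadi\'c \cite{MT}. For $p$ odd, Lemmas \ref{unram} and \ref{extends} are contained in the reducibility criterion of \cite{Kur}; we prove them directly.

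\section{Notation}

\subsection{The group $\U(2,1)$}
Let $F/F_0$ be an unramified quadratic extension of non-archimedean local fields, with conjugation $x\mapsto\ol x$. Write $\oo_F,\pp_F,k_F$ and $\oo_0,\pp_0,k_0$ for the rings of integers, maximal ideals and residue fields. Put $q=|k_0|$, fix a uniformiser $\varpi$ of $F_0$, and normalise the absolute value of $F$ by $|\varpi|=q^{-1}$. The norm maps $\oo_F^\times$ onto $\oo_0^\times$, with kernel denoted by $F^1$, and $x\mapsto x/\ol x$ identifies $\oo_F^\times/\oo_0^\times$ with $F^1$.

For $x\in F^\times$, $m\in F^1$, and $y,z\in F$ with $z+\ol z+y\ol y=0$, put
\[
w=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\qquad
t(x,m)=\begin{pmatrix}x&0&0\\0&m&0\\0&0&\ol x^{-1}\end{pmatrix},\qquad
n(y,z)=\begin{pmatrix}1&y&z\\0&1&-\ol y\\0&0&1\end{pmatrix}.
\]
Let $G=\{g\in\GL_3(F):gw\ol g^{T}=w\}$. The $t(x,m)$ form a torus $T$ and the $n(y,z)$ a unipotent group $N$. With $B=TN$, we have $G=B\sqcup BwN$. Comparing last rows and determinants gives
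\begin{equation}\label{bruhat}
w\,n(y,z)\in N\,t(\ol z^{-1},-\ol z/z)\;w\,n(y/z,1/z)\,w\qquad(z\neq0).
\end{equation}
For $j\in\mathbb Z$, let $N_j$ be the compact open subgroup of $N$ defined by $|z|\leqslant q^j$, and let $\ol N_j=wN_jw$. If $t=t(x,m)$ with $|x|=q^a$, then $tN_jt^{-1}=N_{j+2a}$.

Let $H\simeq\U(1,1)\times\U(1)$ be the stabiliser in $G$ of the middle coordinate axis. It contains $T$ and $w$, and $N\cap H$ is defined by $y=0$. For $h\in H$, let $h'$ be the $2\times2$ matrix of its corner entries. Two characters $\alpha,\mu$ of $F^1$ define a character of $H$,
\[
\chi_{\alpha,\mu}(h)=\alpha(\det h')\,\mu(h_{22}).
\]

\subsection{Parahoric subgroups}\label{parahoric}
Let $K_x=G\cap\GL_3(\oo_F)$, with principal congruence subgroups $K^i$ for $i\geqslant1$, and let $T^0=T\cap K_x$. We have $G=BK_x$. The Iwahori subgroup is $I=N_0T^0\ol N_{-1}$, and its pro-$p$ radical is $I^+=N_0(T\cap K^1)\ol N_{-1}$. Put $w_y=t(\varpi^{-1},1)w$ and $K_y=I\cup Iw_yI$. Then
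\begin{equation}\label{cosets}
K_x=I\sqcup\bigsqcup_{n\in N_0/N_{-1}}nwI,\qquad K_y=w_yI\sqcup\bigsqcup_{n\in N_1/N_0}nI,
\end{equation}
where $[N_0:N_{-1}]=q^3$ and $[N_1:N_0]=q$. These decompositions remain true when all the groups are intersected with $H$, and then both indices equal $q$.

The group $G$ acts on a tree with an edge as fundamental domain. The edge has stabiliser $I$ and its vertices have stabilisers $K_x$ and $K_y$. The quotients of $K_x$ and $K_y$ by their pro-$p$ radicals have orders $q^3(q-1)(q+1)^3(q^2-q+1)$ and $q(q-1)(q+1)^3$.

\subsection{Characteristic polynomials}\label{charpoly}
Let $X=F\times F^1$, and define $c:G\to X$ by $c(g)=(\tr g,\det g)$. If $c(g)=(\tau,d)$, then $g$ has characteristic polynomial
\[
P_{\tau,d}(Y)=Y^3-\tau Y^2+d\ol\tau Y-d.
\]
For $m\in F^1$, direct calculation gives
\begin{align}
c\big(n(y,z)\,t(x,m)\,w\big)&=\big(m+z/\ol x,\;-mx/\ol x\big),\label{trace}\\
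P_{\tau,d}(m)&=dm\,\ol{(\tau-m)}-m^2(\tau-m).\label{root}
\end{align}
By compactness, a locally constant function on a closed subset of $K_x$ which is constant on the fibres of $c$ has the form $f\circ c$, with $f$ locally constant on $\oo_F\times F^1$.

\subsection{Representations and measures}\label{reps}
The field $R$ is algebraically closed of characteristic $\ell\neq p$. We allow $\ell=0$, which falls under the case $\ell\nmid q+1$. Representations and characters are smooth and have coefficients in $R$. We give each closed subgroup $L$ of $G$ the $R$-valued left Haar measure for which $L\cap K^1$ has volume $1$. The volume of an open pro-$p$ subgroup is then a power of $p$, and so is non-zero.

Let $V(\chi)=\Ind_B^G\chi$ be the space of smooth functions $v$ on $G$ with $v(ntg)=\chi(t)v(g)$, on which $G$ acts by right translation. The modulus character is $\delta_B(t(x,m))=|x|^4$, and $i_B^G(\psi)=V(\psi\delta_B^{1/2})$. Conjugating $\psi$ by $w$ replaces $\chi=\psi\delta_B^{1/2}$ by $\chi^*=\chi^w\delta_B$. We use the following basic facts, for which see Vign\'eras \cite[II 2]{Vig96}.
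\begin{enumerate}
\item The functor of coinvariants $V\mapsto V_N$ is exact, and $V(\chi)_N$ has composition factors $\chi$ and $\chi^*$. A non-zero subrepresentation of $V(\chi)$ has non-zero coinvariants.
\item If $\pi$ is irreducible and cuspidal, that is $\pi_N=0$, then $\int_{N_j}nv\,dn=0$ for each $v\in\pi$ and all large $j$. As the centre of $G$ is compact, the matrix coefficients of $\pi$ have compact support.
\end{enumerate}

\section{The Brauer homomorphism}

Suppose that $\ell>0$. For $\sigma\in G$ of order $\ell$, we write $L^\sigma$ for the centraliser of $\sigma$ in a subgroup $L$, and put $\Tr_\sigma=1+\sigma+\dots+\sigma^{\ell-1}$.

\begin{lemma}[{\emph{cf.} Treumann--Venkatesh \cite{TV}}]\label{brauer}
Let $\sigma\in K_x$ have order $\ell$ and normalise a closed subgroup $L$ of $G$. Let $V$ be an $R[\langle\sigma\rangle]$-module, and let $h\in C_c^\infty(L,V)$ satisfy $h(\sigma g\sigma^{-1})=\sigma h(g)$. Then
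\[
\int_Lh\equiv\int_{L^\sigma}h\pmod{\Tr_\sigma V}.
\]
In particular, if $h$ is $R$-valued and invariant under conjugation by $\sigma$, the integrals are equal.
\end{lemma}

\begin{proof}
Put $L_i=L\cap K^i$ and choose $i$ such that $h$ is right $L_i$-invariant. A $\sigma$-stable coset of $L_i$ is an inverse limit of finite $\sigma$-sets of $p$-power cardinality, so it contains a fixed point. Hence $(L/L_i)^\sigma=L^\sigma/L_i^\sigma$. The same holds with $L_1$ in place of $L$, so $[L_1:L_i]\equiv[L_1^\sigma:L_i^\sigma]\bmod\ell$. Thus $L_i$ and $L_i^\sigma$ have the same volume in $R$. In $\int_Lh=\vol(L_i)\sum_{g\in L/L_i}h(g)$, the fixed cosets therefore contribute $\int_{L^\sigma}h$, and each free orbit contributes an element of $\Tr_\sigma V$.
\end{proof}

\section{Reducible principal series}

In the first two lemmas $L$ is either $G$ or $H$, and $B,N,N_j,\ol N_j,I,I^+,K_x,K_y$ stand for their intersections with $L$. We put $V_L(\chi)=\Ind_B^L\chi$, and write $e_jv$ for the average of $v$ over $N_j$. By \eqref{bruhat}, the map $v\mapsto(n\mapsto v(wn))$ identifies the hyperplane $\{v:v(1)=0\}$ of $V_L(\chi)$ with $C_c^\infty(N)$. Let $\xi_j$ be the vector in this hyperplane corresponding to the characteristic function of $N_j$.

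\begin{lemma}\label{proper}
Let $W$ be a non-zero proper subrepresentation of $V_L(\chi)$, and let $v\in W$.
\begin{enumerate}
\item If $v(1)=0$, then $\int_Nv(wn)\,dn=0$. In particular, $W$ contains no $\xi_j$.
\item If $v(1)=1$ and $j$ is large, then $u=e_jv$ satisfies $u(1)=1$ and $tu=\chi(t)u$ for all $t\in T^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $B$-translates of $\xi_j$ span the hyperplane above, and $w$ does not preserve this hyperplane. So $\xi_j$ generates $V_L(\chi)$, and $\xi_j\notin W$. If $v(1)=0$ then, for large $j$,
\[
e_jv=\vol(N_j)^{-1}\Big(\int_Nv(wn)\,dn\Big)\,\xi_j .
\]
Hence the integral is zero, and $e_jv=0$. For the second part, apply this to the finitely many vectors $tv-\chi(t)v$ with $t\in T^0$, noting that $T^0$ normalises $N_j$.
\end{proof}

Since $W$ is stable under translation, it does contain a vector $v$ with $v(1)=1$. The next lemma is the classical calculation with Iwahori-fixed vectors.

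\begin{lemma}\label{unram}
Let $Q=q^3$ if $L=G$, and $Q=q$ if $L=H$. If $\chi$ is trivial on $T^0$ and $V_L(\chi)$ is reducible, then
\[
\chi(t(\varpi,1))\in\{1,\;-q^{-1},\;-Q^{-1},\;(qQ)^{-1}\}.
\]
\end{lemma}

\begin{proof}
Let $W$ be a non-zero proper subrepresentation. Translating by $T$ and rescaling, we find $v\in W$ which is fixed by $\ol N_{-1}$ and has $v(1)=1$. Its average $u$ over $I^+$ has $u(1)=1$. Since $L=BI^+\sqcup BwI^+$ and $\chi$ is trivial on $T^0$, the vector $u$ is fixed by $I$, and $V_L(\chi)^I$ has basis $u,\xi_0$. Thus $W^I=Ru$ by Lemma \ref{proper}.

For $K=K_x$ or $K_y$, the vector $\sum_{g\in K/I}gu$ is a $K$-fixed multiple of $u$. So either this sum is zero or $u$ is fixed by $K$. Evaluating at $1$ and using \eqref{cosets}, we get $u(w)\in\{-Q^{-1},1\}$ from $K_x$, and $u(w_y)\in\{-q,1\}$ from $K_y$. Finally, $u(w)=\chi(t(\varpi,1))\,u(w_y)$.
\end{proof}

When $\ell\mid q+1$, we fix $\zeta\in F^1$ of order $\ell$ and put $\sigma_1=t(1,\zeta)$. Then $G^{\sigma_1}=H$. Note that an $R$-valued character is trivial on any element of order $\ell$.

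\begin{lemma}\label{extends}
Let $\ell\mid q+1$. If $V(\chi)$ is reducible, then $\chi$ is the restriction to $T$ of some $\chi_{\alpha,\mu}$.
\end{lemma}

\begin{proof}
Let $W$ be a non-zero proper subrepresentation of $V(\chi)$. The restrictions to $H$ of the $\sigma_1$-fixed vectors of $W$ form a subrepresentation $W_H$ of $V_H(\chi)$, which is non-zero by Lemma \ref{proper}(2). If $v\in W$ is fixed by $\sigma_1$ and $v(1)=0$, then
\[
\int_{N\cap H}v(wn)\,dn=\int_Nv(wn)\,dn=0
\]
by Lemmas \ref{brauer} and \ref{proper}(1). So $W_H$ is proper. For the rest of the proof $L=H$.

Suppose that $\chi_0(a)=\chi(t(a,1))$ is non-trivial on $\oo_0^\times$, and let $r\geqslant1$ be minimal such that it is trivial on $1+\pp_0^r$. Take $v\in W_H$ and $u=e_jv$ as in Lemma \ref{proper}(2), with $j$ so large that $\ol N_{-j}$ fixes $v$. For $t=t(x,1)\in T^0$ we have $\chi(t)u(w)=u(wt)=\chi(wtw)u(w)$, that is, $\chi_0(x\ol x)u(w)=u(w)$. Hence $u(w)=0$, and $u$ vanishes on $wN_j$. If $|z|=q^i>q^j$, then $v(wn(0,z))=\chi(t(\ol z^{-1},1))$ by \eqref{bruhat}. It follows that $u(wn(0,z))$ is $\chi(t(\ol z^{-1},1))$ times the average of $\chi_0^{-1}$ over $1+\pp_0^{i-j}$. This average is $1$ if $i\geqslant j+r$, and $0$ otherwise. By \eqref{bruhat} again, $n\mapsto u(wnw)$ is the characteristic function of $N_{-j-r}$. Thus $wu=\xi_{-j-r}$, contradicting Lemma \ref{proper}(1).

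So $\chi_0$ is trivial on $\oo_0^\times$, and $\chi$ agrees with some $\chi_{\alpha,\mu}$ on $T^0$. The twist $V_H(\chi\chi_{\alpha,\mu}^{-1})$ of $V_H(\chi)$ is reducible. As $q=-1$ in $R$, Lemma \ref{unram} shows that the two characters also agree at $t(\varpi,1)$.
\end{proof}

\section{Cuspidal subquotients when $\ell\mid q+1$}

Throughout this section $\ell\mid q+1$. The lattice $\oo_F^3$ has an orthonormal basis consisting of $(1,0,a)$, a unit multiple of $(1,0,-\ol a)$, and $(0,1,0)$, where $a\in\oo_F$ satisfies $a+\ol a=1$. Let $A\simeq(F^1)^3$ be the group of elements of $G$ which are diagonal in this basis. Then $A\subset H\cap K_x$, and $\chi_{\alpha,\mu}$ restricts to $\alpha\otimes\alpha\otimes\mu$ on $A$. The element $\sigma_2=(\zeta,1,1)$ of $A$ has order $\ell$, and $H^{\sigma_2}=A$.

\subsection{Balanced functions}
For $m,d\in F^1$, let $\Lambda(m,d)=\{\tau\in F:P_{\tau,d}(m)=0\}$. By \eqref{root}, this is the affine line $m+uF_0$, where $u\in\oo_F^\times$ satisfies $u/\ol u=d/m$. We give it the translation invariant measure for which $m+u\oo_0$ has volume $1$. Call $f\in C_c^\infty(X)$ \emph{balanced} if
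\[
\int_{\Lambda(m,d)}f(\tau,d)\,d\tau=0\qquad\text{for all }m,d\in F^1.
\]

\begin{lemma}\label{exist}
Every locally constant function $f_0$ on $\oo_F\times F^1$ extends to a balanced function.
\end{lemma}

\begin{proof}
The integral $b(m,d)$ of $f_0(\cdot,d)$ over $\Lambda(m,d)\cap\oo_F$ is locally constant in $(m,d)$. Let $\Sigma\subset\oo_F^\times$ be the preimage of a set of representatives for $k_F^\times/k_0^\times$. Then every $\Lambda(m,d)$ meets $\varpi^{-1}\Sigma$ in a set of volume $1$.

Let $\tau\in\varpi^{-1}\Sigma$. The reduction of $\varpi P_{\tau,d}$ modulo $\pp_F$ has exactly one non-zero root, which is simple. By Hensel's lemma $P_{\tau,d}$ has exactly one root $m(\tau,d)$ in $\oo_F^\times$, and it depends continuously on $(\tau,d)$. It lies in $F^1$, because the roots in $F$ are permuted by $Y\mapsto\ol Y^{-1}$. Extend $f_0$ by $-b(m(\tau,d),d)$ on $\varpi^{-1}\Sigma\times F^1$, and by zero elsewhere. The integral of this extension over $\Lambda(m,d)$ is $b(m,d)-b(m,d)=0$.
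\end{proof}

\subsection{Action on the principal series}
Let $f$ be balanced and put $\phi=f\circ c$. This class function does not have compact support, so we truncate it. The letter $\Omega$ denotes a finite union of double cosets $K_xgK_x$ which contains $K_x$. ``For large $\Omega$'' means for all $\Omega$ containing some compact set.

\begin{lemma}\label{vanish}
Let $v\in V(\chi)$ with $v(1)=0$. Then $\int_\Omega\phi(g)v(g)\,dg=0$ for large $\Omega$.
\end{lemma}

\begin{proof}
Choose $j\geqslant0$ such that $v$ is supported in $BwN_j$ and $f$ in $\{|\tau|\leqslant q^j\}$. As $v$ is left $N$-invariant, it suffices to show that $\phi$ has integral zero over $Ng\cap\Omega$ for all $g=twn'$ with $t=t(x,m)\in T$ and $n'\in N_j$.

The integral over the whole coset $Ng$ is
\[
\int_N\phi(n'ntw)\,dn=\int_N\phi(ntw)\,dn=\int_{N\cap H}\phi(ntw)\,dn,
\]
by Lemma \ref{brauer} for $\sigma_1$. By \eqref{trace} this is a multiple of the integral of $f$ over $\Lambda(m,-mx/\ol x)$, so it is zero.

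Let $|x|=q^a$. By \eqref{trace}, the restriction of $\phi$ to $Ng$ is supported in $C=n'^{-1}N_{j+a}twn'$. It remains to show that, for large $\Omega$, each such $C$ is either contained in $\Omega$ or disjoint from it. With $g_0=n'^{-1}twn'$, we have
\[
C=(n'^{-1}N_{j+a}n')\,g_0=g_0\,(n'^{-1}\ol N_{j-a}n').
\]
As $n'$ lies in the compact group $N_j$, there is an $a_0$, depending only on $j$, such that one of the two groups in brackets lies in $K_x$ whenever $a<-a_0$ or $a>a_0$. Then $C$ lies in a single double coset of $K_x$. The sets $C$ with $-a_0\leqslant a\leqslant a_0$ all lie in one compact set, which we may assume to be contained in $\Omega$.
\end{proof}

\begin{lemma}\label{scalar}
Let $\chi=\chi_{\alpha,\mu}|_T$ and $v\in V(\chi)$. For large $\Omega$,
\[
\int_\Omega\phi(g)\,gv\,dg=\Big(\int_A\phi\,\chi_{\alpha,\mu}\Big)\,v .
\]
\end{lemma}

\begin{proof}
We first extend $\chi_{\alpha,\mu}$ to a $\sigma_1$-fixed vector of $V(\chi)$. The last row of $g\in G$ is isotropic, so $g_{31}$ and $g_{33}$ are not both zero. Define a continuous map $\varepsilon:G\to F^1$ by
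\[
\varepsilon(g)=\begin{cases}g_{33}/\ol g_{33}&\text{if }|g_{33}|\geqslant|g_{31}|,\\-g_{31}/\ol g_{31}&\text{otherwise.}\end{cases}
\]
Then $\varepsilon(nt(x,m)g)=(x/\ol x)\varepsilon(g)$ for $n\in N$, and $\varepsilon(g\sigma_1)=\varepsilon(g)$. For $h\in H$, comparing $h^{-1}=w\ol h^Tw$ with Cramer's rule gives $\varepsilon(h)=\det h'$. Hence $v_0(g)=\mu(\det g)\,(\alpha\mu^{-1})(\varepsilon(g))$ is a $\sigma_1$-fixed vector of $V(\chi)$ which equals $\chi_{\alpha,\mu}$ on $H$. Applying Lemma \ref{brauer} to $\sigma_1$ and then to $\sigma_2$, we get
\[
\int_\Omega\phi\,v_0=\int_{\Omega\cap H}\phi\,\chi_{\alpha,\mu}=\int_A\phi\,\chi_{\alpha,\mu}.
\]

As $k$ runs over $K_x$ there are finitely many vectors $kv-v(k)v_0$, and each vanishes at $1$. Both $\phi$ and $\Omega$ are invariant under conjugation by $K_x$. So, by Lemma \ref{vanish}, for large $\Omega$ and all $k\in K_x$,
\[
\int_\Omega\phi(g)v(kg)\,dg=\int_\Omega\phi(g)\,(kv)(g)\,dg=v(k)\int_\Omega\phi\,v_0 .
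\]
The two sides of the required identity thus agree on $K_x$, and $G=BK_x$.
\end{proof}

\begin{thm}\label{caseone}
Let $\ell\mid q+1$. If $V(\chi)$ and $V(\chi')$ have an irreducible cuspidal subquotient $\pi$ in common, then $\chi=\chi'$.
\end{thm}

\begin{proof}
Both representations are reducible, since neither is cuspidal. By Lemma \ref{extends}, $\chi$ and $\chi'$ are the restrictions of characters $\chi_{\alpha,\mu}$ and $\chi_{\alpha',\mu'}$. Let $\theta=\alpha\otimes\alpha\otimes\mu$ and $\theta'=\alpha'\otimes\alpha'\otimes\mu'$ be their restrictions to $A$. Lift a non-zero vector of $\pi$ to $V(\chi)$ and to $V(\chi')$, and apply Lemma \ref{scalar} to the two lifts with the same $\Omega$. This gives $\int_A\phi\theta=\int_A\phi\theta'$.

The fibres of $c$ on $A$ are the orbits of the symmetric group $S_3$. So, by Section \ref{charpoly} and Lemma \ref{exist}, $\phi|_A$ can be any locally constant symmetric function. Choose $i$ such that $\theta$ and $\theta'$ factor through the finite group $A'=A/(A\cap K^i)$. We have shown that the algebra homomorphisms $\theta,\theta':R[A']\to R$ agree on $R[A']^{S_3}$. This forces them to be $S_3$-conjugate. Indeed, otherwise the Chinese remainder theorem gives an element of $R[A']$ sent to $0$ by $\theta'$ and to $1$ by every conjugate of $\theta$, and the product of its $S_3$-translates is an invariant element on which $\theta$ and $\theta'$ differ. So $(\alpha,\alpha,\mu)$ and $(\alpha',\alpha',\mu')$ agree up to order, whence $\alpha=\alpha'$ and $\mu=\mu'$.
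\end{proof}

\section{Cuspidal subquotients when $\ell\nmid q+1$}

\subsection{Failure of projectivity}

\begin{lemma}\label{nonproj}
Let $\ell\nmid q+1$, and let $\pi$ be an irreducible cuspidal subquotient of $V(\chi)$. Then $\ell>3$, $\ell\mid q^2-q+1$, and there is $\sigma\in K_x$ of order $\ell$ such that $\pi^\sigma\neq\Tr_\sigma\pi$. The characteristic polynomial of $\sigma$ is irreducible modulo $\pp_F$.
\end{lemma}

\begin{proof}
Let $D_x$ and $D_y$ be Sylow $\ell$-subgroups of $K_x$ and $K_y$, taken to be trivial if $\ell=0$. They are finite. Call a representation $V$ of $G$ \emph{locally free} if it is free over $R[D_x]$ and over $R[D_y]$. Such a $V$ is projective over $K_x$: averaging over open normal pro-$p$ subgroups splits it into a direct sum of representations of finite quotients, and for a finite group projectivity is detected on a Sylow $\ell$-subgroup. Likewise $V$ is projective over $K_y$, and by restriction over $I$. Tensoring the chain complex of the tree with $V$ therefore gives a projective resolution
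\[
0\longrightarrow\ind_I^GV\longrightarrow\ind_{K_x}^GV\oplus\ind_{K_y}^GV\longrightarrow V\longrightarrow0 .
\]

We claim that $\pi$ is not locally free. Matrix coefficients embed $\pi$ in the projective representation $\Pi=\ind_{K^i}^G1$ for some $i$. This is locally free, as finite $\ell$-subgroups act freely on $K^i\backslash G$. Suppose that $\pi$ is locally free. Free modules over a finite group algebra are injective, so $\Pi/\pi$ is locally free too, and has projective dimension at most one. By Schanuel's lemma $\pi$ is projective. Then the subquotient $\pi$ embeds in $V(\chi)$, contradicting $\pi_N=0$. This proves the claim.

In particular $\ell>0$. It is odd, since $q(q+1)$ is even, and by Section \ref{parahoric} it divides exactly one of the coprime integers $q-1$ and $q^2-q+1$. Recall, from the Jordan normal form, that a module $V$ over a cyclic $\ell$-group is free if and only if $V^\sigma=\Tr_\sigma V$, where $\sigma$ is an element of order $\ell$.

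Suppose that $\ell\mid q-1$. We may take both $D_x$ and $D_y$ to be the cyclic group of all $t(a,1)$ with $a\in F_0^\times$ of $\ell$-power order. An element $\sigma$ of order $\ell$ in this group has $N^\sigma=1$, as $\ell$ is odd. For $v\in\pi^\sigma$ and $j$ large, Lemma \ref{brauer} gives $0=\int_{N_j}nv\,dn\equiv v$ modulo $\Tr_\sigma\pi$. So $\pi$ is locally free, a contradiction.

Hence $\ell\mid q^2-q+1$ and $D_y=1$. Also $\ell\neq3$, since $q^2-q+1\equiv(q+1)^2\bmod3$. Now $q^2$ has order three modulo $\ell$. So the Sylow $\ell$-subgroups of $\GL_3(k_F)$ lie in the multiplicative group of a cubic extension of $k_F$, and their non-trivial elements have irreducible characteristic polynomial. As $D_x$ embeds in $\GL_3(k_F)$ it is cyclic, and we take $\sigma\in D_x$ of order $\ell$.
\end{proof}

\subsection{Irreducible characteristic polynomials}
Let $X_{\mathrm{irr}}$ be the compact open set of $(\tau,d)\in\oo_F\times F^1$ such that $P_{\tau,d}$ is irreducible modulo $\pp_F$. For $f\in C_c^\infty(X_{\mathrm{irr}})$, let $\phi_f$ be the restriction of $f\circ c$ to $K_x$. It acts on representations of $G$ by $v\mapsto\int_{K_x}\phi_f(g)gv\,dg$. Fix an $R$-valued Haar measure on $\oo_F$ and put
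\[
b_\chi(f)=\int_{T^0}\chi(t)\int_{\oo_F}f(\tau,-\det t)\,d\tau\,dt .
\]

\begin{lemma}\label{kills}
If $b_\chi(f)=0$, then $\phi_f$ annihilates $V(\chi)$.
\end{lemma}

\begin{proof}
For $v\in V(\chi)$ and $k\in K_x$ we have $(\phi_fv)(k)=\int_{K_x}\phi_f(g)v(gk)\,dg$. Summing over the cosets of $B\cap K_x=N_0T^0$ in a sufficiently large finite quotient of $K_x$, we see that it suffices to prove
\begin{equation}\label{inner}
\int_{T^0}\chi(t)\int_{N_0}\phi_f(ntg)\,dn\,dt=0
\end{equation}
for $g\in I$ and for $g\in wN_0$. If $g\in I$, then $ntg$ is triangular modulo $\pp_F$ and the integrand is zero. If $g\in wN_0$, we may assume that $g=w$, because $\phi_f$ is a class function.

For $t=t(x,m)$ and $n=n(y,z)$, we have $\phi_f(ntw)=f(m+z/\ol x,-\det t)$ by \eqref{trace}. As a function of $z\in\oo_F$, the right hand side vanishes if $z+\ol z\in\pp_0$, since then $m$ is a root of the polynomial modulo $\pp_F$ by \eqref{root}. On the set where $z+\ol z\in\oo_0^\times$, the image of the Haar measure of $N_0$ under $n(y,z)\mapsto z$ is a constant multiple of $dz$, because $y\mapsto y\ol y$ is a surjective homomorphism $\oo_F^\times\to\oo_0^\times$. Substituting $\tau=m+z/\ol x$, we find that the left hand side of \eqref{inner} is a multiple of $b_\chi(f)$.
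\end{proof}

\begin{thm}\label{casetwo}
Let $\ell\nmid q+1$. If $V(\chi)$ has an irreducible cuspidal subquotient $\pi$, then $\chi$ is $\mu\circ\det$ or $(\mu\circ\det)\delta_B$, for a character $\mu$ of $F^1$ which depends only on $\pi$.
\end{thm}

\begin{proof}
Fix $\sigma$ as in Lemma \ref{nonproj}. The algebra $E=F[\sigma]$ is an unramified cubic extension of $F$, with ring of integers $\oo_F[\sigma]$. The adjoint involution $g\mapsto w\ol g^Tw$ inverts $\sigma$, so it induces the element $s\mapsto\ol s$ of order two in $\Gal(E/F_0)$. Hence $G^\sigma=E^1=\{s\in E:s\ol s=1\}$, which lies in $K_x$. The fibres of $c$ on $E^1$ are the orbits of $\Gamma=\Gal(E/F)$. Call $s\in E^1$ \emph{regular} if its reduction does not lie in $k_F$, or equivalently if $c(s)\in X_{\mathrm{irr}}$. Since $\sigma$ is regular,
\begin{equation}\label{either}
\text{for each }s\in E^1,\text{ at least one of }s\text{ and }\sigma s\text{ is regular.}
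\end{equation}
The determinant on $E$ is the norm to $F$. It maps $\oo_E^\times$ onto $\oo_F^\times$, and so maps $E^1$ onto $F^1$ by Hilbert's Theorem 90. Moreover $\det\sigma=1$, as $F^1$ has no element of order $\ell$. By \eqref{either}, the projection $X_{\mathrm{irr}}\to F^1$ is therefore surjective.

The compact abelian group $E^1$ acts smoothly on the non-zero space $\pi^\sigma/\Tr_\sigma\pi$. Choose $v\in\pi^\sigma$ whose image is a non-zero eigenvector, with character $\theta$. By Lemma \ref{brauer},
\begin{equation}\label{eigen}
\phi_fv\equiv\lambda(f)\,v\pmod{\Tr_\sigma\pi},\qquad\text{where }\lambda(f)=\int_{E^1}\phi_f\,\theta .
\end{equation}
We check that the linear form $\lambda$ on $C_c^\infty(X_{\mathrm{irr}})$ is non-zero. The function $\Theta=\sum_{\gamma\in\Gamma}\theta\circ\gamma$ is non-zero by linear independence of characters, as $\ell\neq3$. It satisfies $\Theta(\sigma s)=\Theta(s)$, so by \eqref{either} there is a regular $s$ with $\Theta(s)\neq0$. Take $i$ such that $\theta$ is trivial on $J=E^1\cap K^i$. By Section \ref{charpoly}, we can choose $f$ such that $\phi_f|_{E^1}$ is the characteristic function of the union of the three distinct cosets $\gamma(s)J$. Then $\lambda(f)=\vol(J)\Theta(s)\neq0$.

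If $b_\chi(f)=0$, then $\phi_f$ annihilates $\pi$ by Lemma \ref{kills}, so $\lambda(f)=0$ by \eqref{eigen}. Hence $b_\chi$ is a non-zero multiple of $\lambda$. For $t\in T^0$ of determinant $1$, invariance of the measure gives $b_\chi=\chi(t)b_\chi$, so $\chi(t)=1$. Thus $\chi=\mu\circ\det$ on $T^0$, for a character $\mu$ of $F^1$. It follows that $b_\chi$, and with it $\lambda$, is a non-zero multiple of integration against the function $(\tau,d)\mapsto\mu(d)$ on $X_{\mathrm{irr}}$. As $X_{\mathrm{irr}}$ projects onto $F^1$, the form $\lambda$ determines $\mu$ up to a scalar, and so determines it. Since $\lambda$ was defined from $\pi$ without reference to $\chi$, the character $\mu$ depends only on $\pi$.

Finally, $\chi_1=\chi\,(\mu\circ\det)^{-1}$ is trivial on $T^0$, and $V(\chi_1)$ is reducible, being a twist of $V(\chi)$. As $q^3=-1$ in $R$, Lemma \ref{unram} gives $\chi_1(t(\varpi,1))\in\{1,q^{-4}\}$. That is, $\chi_1$ is $1$ or $\delta_B$.
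\end{proof}

\section{Supercuspidal support}

\begin{thm}\label{main}
Let $\pi$ be an irreducible $R$-representation of $G=\U(2,1)$. The supercuspidal support of $\pi$ is a single $G$-conjugacy class.
\end{thm}

\begin{proof}
If $\pi$ is supercuspidal, the only pair is $(G,\pi)$. Otherwise, as $G$ has relative rank one, each pair in the support is conjugate to some $(T,\psi)$ with $\pi$ a subquotient of $i_B^G(\psi)$. By Section \ref{reps}, we must show that if $\pi$ is a subquotient of both $V(\chi)$ and $V(\chi')$, then $\chi'\in\{\chi,\chi^*\}$.

If $\pi_N\neq0$, then a composition factor of $\pi_N$ lies in both $\{\chi,\chi^*\}$ and $\{\chi',\chi'^*\}$, so these two orbits of the involution $*$ coincide. If $\pi$ is cuspidal and $\ell\mid q+1$, then $\chi'=\chi$ by Theorem \ref{caseone}. If $\pi$ is cuspidal and $\ell\nmid q+1$, then by Theorem \ref{casetwo} each of $\chi$ and $\chi'$ is either $\mu\circ\det$ or $(\mu\circ\det)\delta_B=(\mu\circ\det)^*$, with the same $\mu$.
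\end{proof}

\end{document}
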